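# Kronecker and plethysm coefficients in classical time linear in the dimension ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known quantum algorithms compute Kronecker and plethysm coefficients of $S_n$ in time polynomial in $n$ and in a ratio $R$ of dimensions of irreducible representations. We give bounded-error classical algorithms that compute both coefficients exactly, for all inputs, in time $(1+R)\,n^{O(1)}$. In the randomized model this proves a conjecture of Panova and answers her question on plethysm. It also disproves the remaining conjectures of Larocca and Havlíček on superpolynomial quantum speedups for these problems.

## 1. Introduction

Let $V^\lambda$ be the irreducible complex $S_n$-module indexed by $\lambda\vdash n$, with dimension $f^\lambda$ and character $\chi^\lambda$. The Kronecker and plethysm coefficients, and their *dimension ratios*, are

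$$g(\lambda,\mu,\nu)=\langle s_\lambda*s_\mu,s_\nu\rangle,\qquad R=\frac{f^\lambda f^\mu}{f^\nu}\qquad(\lambda,\mu,\nu\vdash n),$$

$$a^\nu_{\lambda,\mu}=\langle s_\lambda[s_\mu],s_\nu\rangle,\qquad R=\frac{f^\nu}{(f^\mu)^d f^\lambda}\qquad(\lambda\vdash d,\ \mu\vdash m,\ \nu\vdash n=dm).$$

Each coefficient is at most $R$. Both are #P-hard to compute with unary input [FI, LP]. For Kronecker coefficients this holds even when one partition has two rows [LP].

### Previous results

Bravyi, Chowdhury, Gosset, Havlíček and Zhu [BCGHZ] and Larocca and Havlíček [LH] gave bounded-error quantum algorithms running in time $R^2n^{O(1)}$, with a restriction on $m$ in the plethysm case.

Classical polynomial-time algorithms were known for special families:

- Kronecker coefficients of partitions with boundedly many rows [CDW, PP].
- Kronecker coefficients with $f^\mu\le n^b$ for fixed $b$, in time $O(n^{4b^2+1}\log n)$. This result of Panova [Pa] refuted Conjecture 2 of [LH].
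- Plethysm coefficients with one-row $\lambda,\mu$ and polynomial $f^\nu$ [Pa], or with $d$ and the number of rows of $\nu$ bounded [Pa, CHPPW].

However, $R$ can be polynomial while all the dimensions are superpolynomial. Panova conjectured that time $O(R\,\mathrm{poly}(n))$ always suffices classically for Kronecker coefficients [Pa, Conjecture 1.3], and asked the same for plethysm [Pa, Question 1].

In the opposite direction, [LH, Conjecture 1] asserts that no randomized polynomial-time algorithm computes plethysm coefficients of polynomial ratio. A footnote in [LH] states the analogous Kronecker conjecture, which survived [Pa].

### New results

**Theorem A.** *There are classical randomized algorithms that compute $g(\lambda,\mu,\nu)$ and $a^\nu_{\lambda,\mu}$ in time $(1+R)\,n^{O(1)}$. On every input, the output is the exact coefficient with probability at least $1-2^{-n}$.*

The error model is that of the quantum algorithms and of the conjectures in [LH]. We do not obtain a deterministic version of Theorem A. The exponent of $n$ is absolute but large, so polynomial quantum speedups are not excluded.

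The proof uses a new dimension inequality. A *line* of a diagram is a row or a column. Let $N(\lambda)$ be the number of partitions contained in $\lambda$.

**Theorem B.** *For every $K\ge1$ there are $\varepsilon,C>0$ such that, if $\lambda,\mu\vdash n$ have no line longer than $\varepsilon n$ and $g(\lambda,\mu,\nu)>0$, then*

$$\frac{f^\lambda f^\mu}{f^\nu}\ \ge\ \frac{(N(\lambda)N(\mu))^K}{(n+1)^C}.$$

We also improve Panova's algorithm deterministically. Put $\operatorname{aft}(\mu)=|\mu|-\max(\mu_1,\mu_1')$.

**Theorem C.** *If $k=\operatorname{aft}(\mu)$, then $g(\lambda,\mu,\nu)$ can be computed deterministically in time $n^4(\log n)^{O(1)}e^{O(\sqrt k)}$.*

For fixed $b$ and large $n$, the bound $f^\mu\le n^b$ implies $k\le4b^2$ [Pa, Proposition 3.2]. So the exponent $4b^2+1$ drops to $4$. This answers [LH, Question 1], which asks for time $O(n^{2b+4})$.

### Method

We use a standard principle: a branching multiplicity can be computed inside a *skew module*, whose basis is the set of paths between two vertices of the branching graph. Bowman and Enyang [BE] apply it to partition algebras and stable Kronecker coefficients.

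We apply it repeatedly to the tower of symmetric groups, where the skew modules are classical. Random paths reveal all large constituents of a skew module, with exact multiplicities (§3). This lets us remove long lines while discarding every term too small to contain $V^\nu$ (§5–6). When no long line remains, Theorem B shows that direct computation is affordable.

## 2. Preliminaries

We use standard facts on the ring $\Lambda$ of symmetric functions from [Ma], and identify modules with their Frobenius characteristics. Time is bit complexity on a random-access machine. In algorithms we may assume that $n$ is large.

For $F$ of degree $m$, put $\operatorname{ex}F=\dim F/m!$. This is a ring homomorphism, and $\operatorname{ex}s_\lambda=1/H(\lambda)$, where $H(\lambda)$ is the product of the hook lengths. Frobenius's dimension formula gives

$$\kappa(\lambda):=\frac{\prod_i\lambda_i!}{H(\lambda)}=\prod_{i<k}\Big(1-\frac{\lambda_k}{\lambda_i+k-i}\Big).\tag{1}$$

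If $\tau$ consists of the first $q$ rows of $\lambda$ and $\theta$ of the others, then $s_\lambda$ occurs in $s_\tau s_\theta$, and (1) gives

$$\frac{H(\lambda)}{H(\tau)H(\theta)}=\prod_{i\le q<k}\Big(1+\frac{\lambda_k}{\lambda_i-\lambda_k+k-i}\Big).\tag{2}$$

Write $c^\lambda_{\alpha^1\dots\alpha^\ell}=\langle s_{\alpha^1}\cdots s_{\alpha^\ell},s_\lambda\rangle$. If this is positive, then each $\alpha^j\subseteq\lambda$, and $\sum_j\alpha^j$ dominates $\lambda$. For homogeneous $F,G$,

$$s_\beta*(FG)=\sum_{\xi,\zeta}c^\beta_{\xi\zeta}\,(s_\xi*F)(s_\zeta*G).\tag{3}$$

If $m=m_1+\dots+m_\ell$, then

$$\frac{m!}{\prod m_j!}\prod_j(m_j/m)^{m_j}\ge(m+1)^{-\ell},\tag{4}$$

because the left side is the largest probability of a multinomial distribution.

There are $e^{O(\sqrt m)}$ partitions of size at most $m$. The number $N(\lambda)$ is computable in polynomial time by dynamic programming over the rows.

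**Lemma 1.** *There is an absolute $K_0\ge1$ such that, for $\nu\vdash n$, one can compute deterministically*

1. *$\langle s_\alpha\,(s_\beta*s_\delta),s_\nu\rangle$ in time $(N(\beta)N(\delta))^{K_0}n^{O(1)}$;*
2. *$a^\nu_{\lambda,\mu}$ in time $N(\nu)^{K_0}n^{O(1)}$.*

*Proof.* The $s_\gamma$ with $\gamma\not\subseteq\beta$ span an ideal. The quotient ring $\Lambda_\beta$ is free of rank $N(\beta)$. Pieri's rule gives the matrices of multiplication by the $h_k$, and Jacobi–Trudi then gives its multiplication table. Determinants of size $n$ over a commutative ring require $O(n^4)$ ring operations and no division [Be].

The first number equals $\langle s_\beta*s_\delta,s_{\nu/\alpha}\rangle$. This is the coefficient of $s_\beta\otimes s_\delta$ in

$$s_{\nu/\alpha}[XY]=\det\big(h_{\nu_i-\alpha_j-i+j}[XY]\big),\qquad h_k[XY]=\sum_{\gamma\vdash k}s_\gamma\otimes s_\gamma .$$

Evaluate this determinant in $\Lambda_\beta\otimes\Lambda_\delta$.

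For the second number, work in $\Lambda_\nu$. Use Newton's identities and Jacobi–Trudi to compute successively $p_r$, $h_k[p_r]$, $s_\mu[p_r]=p_r[s_\mu]$, $h_k[s_\mu]$ and $s_\lambda[s_\mu]$. In both computations all integers have $n^{O(1)}$ bits. ∎

## 3. Large constituents of skew modules

Call a family of modules $W$ of dimension at most $n!$ *listable* if the following task can be done in time $Tn^{O(1)}$, with failure probability at most $2^{-n^3}$. Given $T\ge1$, list all irreducible constituents of dimension at least $(\dim W)/T$, with their multiplicities.

**Lemma 2.** *Skew Specht modules with at most $n$ boxes, and their restrictions to Young subgroups, are listable. In particular, so are products of Schur functions.*

*Proof.* We use the following form of the Littlewood–Richardson rule [RW; Fu, Chapter 5 and Appendix A]. Robinson–Schensted insertion of the reading word is a bijection

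$$\mathrm{SYT}(\lambda/\eta)\longrightarrow\bigsqcup_\alpha \mathrm{SYT}(\alpha)\times\mathcal Q_\alpha,$$

where $\mathcal Q_\alpha$ is a set of $c^\lambda_{\eta\alpha}$ recording tableaux of shape $\alpha$. (See [RS] for a related probabilistic use.)

A skew standard tableau is a path in Young's lattice. Aitken's formula

$$f^{\lambda/\eta}=|\lambda/\eta|!\,\det\big(1/(\lambda_i-\eta_j-i+j)!\big)$$

counts these paths. So we can sample a uniform path, one step at a time, in polynomial time. Rejection sampling implements this with fair coins and negligible failure probability.

For the subgroup $\prod S_{m_j}$, cut the path into segments of lengths $m_j$. Its *label* consists of the cut vertices and the recording tableaux of the segments. The number of labels with shapes $(\alpha^1,\dots,\alpha^\ell)$ is exactly the multiplicity of $V^{\alpha^1}\boxtimes\dots\boxtimes V^{\alpha^\ell}$. Each such label has probability $\prod_j f^{\alpha^j}/f^{\lambda/\eta}$.

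There are at most $n!$ labels. Hence $\lceil Tn^4\rceil$ samples find every label of probability at least $1/T$, except with probability at most $n!\,e^{-n^4}$. Count the distinct labels of each such type.

A product of Schur functions is the Schur function of a disconnected skew shape. ∎

**Refinement.** We use listability as follows. Fix a threshold $\Theta>0$. A *term* is a Schur-positive function $F$ carrying an integer coefficient. Its *weight* is $w=\dim F/\Theta$, regardless of the coefficient. Discarding terms of weight less than $1$ changes no multiplicity of an irreducible of dimension at least $\Theta$.

Suppose $F=\Psi(W)$, where $W$ is listable and $\Psi$ is a linear map that preserves Schur positivity and multiplies all dimensions by one constant. Decomposing $W$ expands $F$ into terms of total weight at most $w$. Those of weight at least $1$ come from the constituents of dimension at least $(\dim W)/w$. So they can be found, with their coefficients, in time $wn^{O(1)}$. We call this *refining along $W$*.

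Our algorithms make at most $n!\,n^{O(1)}$ listing calls, so all calls succeed with probability at least $1-2^{-n}$. We analyse them on this event, and abort if the stated time is exceeded.

## 4. A splitting inequality

**Proposition 3.** *There is an absolute $c_0>0$, and for each $\beta\vdash m\ge1$ a module $M_\beta\supseteq V^\beta$, with these properties.*

1. *$M_\beta$ is induced from a linear character of a Young subgroup whose parts are at most the longest line of $\beta$.*
2. *If $K\ge1$ and $m=\sum m_j$ with all $m_j\le c_0K^{-2}m$, then every irreducible constituent of $V^\beta$ restricted to $\prod S_{m_j}$ has dimension at most*

$$(m+1)^{O_K(1)}\,\frac{(f^\beta)^2}{N(\beta)^K\dim M_\beta}.$$

*Proof of Theorem B from Proposition 3.* Take $\varepsilon=c_0(2K)^{-2}$. The module $V^\nu$ lies in $V^\lambda\otimes M_\mu$, which is induced from a restriction of $V^\lambda$ twisted by a linear character. Hence

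$$f^\nu\le(n+1)^{C}\,\dim M_\mu\,\frac{(f^\lambda)^2}{N(\lambda)^{2K}\dim M_\lambda}.$$

Multiply by the same inequality with $\lambda,\mu$ exchanged, and take square roots. ∎

To prove the proposition, define for a probability vector $t=(t_1,\dots,t_\ell)$

$$\Phi_t(\lambda)=H(\lambda)\max\Big\{\prod_j\frac{t_j^{|\alpha^j|}}{H(\alpha^j)}:\ c^\lambda_{\alpha^1\dots\alpha^\ell}>0\Big\}.$$

This is invariant under transposing $\lambda$. For any $t_j\ge0$, counting dimensions gives

$$\sum_{\alpha^1,\dots,\alpha^\ell}c^\gamma_{\alpha^1\dots\alpha^\ell}\prod_j\frac{t_j^{|\alpha^j|}}{H(\alpha^j)}=\frac{(\sum t_j)^{|\gamma|}}{H(\gamma)}.\tag{5}$$

Applying (5) within groups of indices shows that merging entries of $t$ cannot decrease $\Phi_t$.

A *block at scale $L$* is a nonempty partition $\tau$ with $q=q(\tau)\le4L$ rows, all of length in $(L,4L]$. Put $D(\tau)=e^{q^2}/\kappa(\tau)$.

**Lemma 4.** *There is an absolute $c_1>0$ such that, if $K\ge1$ and $\max t_j\le c_1K^{-2}$, every block satisfies*

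$$\Phi_t(\tau)\le C_K\,D(\tau)^{-512}N(\tau)^{-K}.$$

*Proof.* Put $x=L/q$, $\ell=\lceil C_1K\rceil$ and $x_0=2^{24}\ell^2$. The absolute constant $C_1$ is fixed in Case 1, and $c_1$ is chosen after it.

**Case 1: $x\ge x_0$.** For small $c_1$, all $t_j\le1/(2\ell)$. By greedy merging we may assume that $t$ has exactly $\ell$ entries, each at least $1/(2\ell)$.

Write $\mathrm P_y(a)=e^{-y}y^a/a!$. For $\alpha$ with at most $q$ rows, set

$$Q_r(\alpha)=\kappa(\alpha)\prod_{i=1}^q\mathrm P_{r\tau_i}(\alpha_i)=\frac{r^{|\alpha|}e^{-r|\tau|}}{H(\alpha)}\prod_i\tau_i^{\alpha_i}.$$

If $\sum_j\alpha^j$ dominates $\tau$, then $\prod_{i,j}\tau_i^{\alpha^j_i}\ge\prod_i\tau_i^{\tau_i}$. Therefore

$$\Phi_t(\tau)\le Q_1(\tau)^{-1}\prod_{j=1}^\ell\max_\alpha Q_{t_j}(\alpha).\tag{6}$$

Put

$$u=x^{-1/4}\le\tfrac1{64},\qquad \varphi_{ik}=1-\frac{\tau_k}{\tau_i}+u\in[u,\tfrac78]\quad(i<k),\qquad E=q\log L-\sum_{i<k}\log\varphi_{ik}.$$

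Then $E\ge q+\frac18\binom q2\ge q^2/16$.

*The denominator of (6).* Since $q\le L<\tau_i\le4L$,

$$\frac{\tau_i-\tau_k+k-i}{\tau_i+k-i}\ge\frac{k-i}{q}\cdot\frac{\tau_i-\tau_k+q}{2\tau_i}\ge\frac{k-i}{8q}\Big(1-\frac{\tau_k}{\tau_i}+u^4\Big)\ge\frac{k-i}{64q}\,\varphi_{ik}^4 .$$

Also $\prod_{i<k}\frac{k-i}{q}=\prod_{j<q}j!/q^j\ge e^{-q^2}$. Finally, $\mathrm P_{\tau_i}(\tau_i)\ge1/(e\sqrt{\tau_i})$ and $N(\tau)\le(4L+1)^q$. So for an absolute constant $C_2$,

$$Q_1(\tau)^{-1},\ D(\tau),\ N(\tau)\ \le\ e^{C_2E}.\tag{7}$$

*The numerator of (6).* Let $1/(2\ell)\le r\le1$, and put $y_i=r\tau_i$ and $z_i=|\alpha_i-y_i|$. Then

$$\alpha_k\ge y_k\Big(1-\frac{z_k}{rL}\Big),\qquad \alpha_i+k-i\le y_i\Big(1+\frac{z_i+q}{rL}\Big).$$

Since $q/(rL)\le2\ell/x\le u$, it follows that

$$1-\frac{\alpha_k}{\alpha_i+k-i}\le\varphi_{ik}+\frac{z_i+z_k}{rL}\le\varphi_{ik}\exp\Big(\frac{z_i+z_k}{urL}\Big).$$

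With $b=q/(urL)=x^{-3/4}/r\le\frac12$, we obtain

$$\kappa(\alpha)\le e^{b\sum z_i}\prod_{i<k}\varphi_{ik}.$$

For $y\ge1$, Stirling's formula gives $\mathrm P_y(a)\le y^{-1/2}$. Chernoff's bound gives $\mathrm P_y(a)\le e^{4b^2y-2b|a-y|}$. Taking the geometric mean,

$$\mathrm P_{y_i}(\alpha_i)\le y_i^{-1/4}e^{2b^2y_i-bz_i}.$$

Here $y_i\ge L/(2\ell)\ge\sqrt L$ and $2b^2y_i\le16\ell q/\sqrt x\le q/256$. Thus

$$Q_r(\alpha)\le L^{-q/8}e^{q^2/256}\prod_{i<k}\varphi_{ik}\le e^{-E/16}.$$

By (6) and (7), $\Phi_t(\tau)\le e^{(C_2-\ell/16)E}$. Choose $C_1$ so that $\ell/16\ge C_2(513+K)$ for all $K\ge1$. Then (7) gives the claim.

**Case 2: $x<x_0$.** Put $v=|\tau|\ge qL$ and $t_*=\max t_j$. The bound $f^\alpha\le\sqrt{|\alpha|!}$ and the multinomial theorem give

$$\prod_j\frac{t_j^{|\alpha^j|}}{H(\alpha^j)}\le\Big(\frac{(\sum t_j^2)^v}{v!}\Big)^{1/2}\le(et_*/v)^{v/2}.$$

As $H(\tau)\le(8L)^v$, we get $\Phi_t(\tau)\le(64e\,x_0t_*)^{v/2}$.

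On the other hand, $q^2\le4v$ and $\kappa(\tau)^{-1}\le\prod_i\binom{\tau_i+q}{q}\le2^{v+q^2}$. Hence $D(\tau)\le e^{8v}$. Also $N(\tau)^K\le e^{O(K\sqrt v)}\le C_Ke^v$. Since $x_0=O(K^2)$, a small absolute $c_1$ ensures $64e\,x_0t_*\le e^{-2(8\cdot512+1)}$, which suffices. ∎

*Proof of Proposition 3.* We cut $\beta$ into blocks. Let $L$ descend through the powers of two from $2^{\lceil\log_2m\rceil}$ to $1/4$. At the start of stage $L$, the remaining diagram has $m_L$ boxes and no line longer than $4L$.

Choose a threshold $T\in[L,2L]$ and remove the rows longer than $T$. Then choose another threshold in $[L,2L]$ and do the same for columns. Each nonempty removed piece is a block at scale $L$ or the transpose of one. At the end nothing remains, and there are $O(\log(m+1))$ blocks.

By (2), cutting a diagram $\lambda$ at $T$ has

$$\log\frac{H(\lambda)}{H(\tau)H(\theta)}\le\sum_{\lambda_i>T\ge\lambda_k}\frac{\lambda_k}{\lambda_i-\lambda_k}.$$

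For uniform $T\in[L,2L]$, a pair $(i,k)$ contributes with probability at most $(\lambda_i-\lambda_k)/L$, and only if $\lambda_i>L$. So the mean of the right side is at most $(m_L/L)^2$. Choose every threshold to meet this bound.

If $q_L$ lines are removed at stage $L$, then $m_L/L\le4\sum_{i\ge0}2^{-i}q_{L/2^i}$. The triangle inequality in $\ell^2$ gives

$$\sum_L(m_L/L)^2\le64\sum_Lq_L^2\le128\sum_\tau q(\tau)^2,$$

where $\tau$ ranges over the blocks. There are two cuts per stage, so

$$H(\beta)\le\prod_\tau e^{256q(\tau)^2}H(\tau).\tag{8}$$

Let $M_\beta$ be the product of $h_\tau$ over the row blocks and $e_\tau$ over the column blocks. The function $s_\beta$ occurs in the product of the Schur functions of the pieces, so $M_\beta\supseteq V^\beta$. Property 1 is clear, and (8) gives

$$\dim M_\beta/f^\beta\le\prod_\tau D(\tau)^{256}.$$

A subdiagram of $\beta$ is determined by its intersections with the pieces, so $N(\beta)\le\prod N(\tau)$.

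Suppose $c^\beta_{\alpha^1\dots\alpha^\ell}>0$. The coproduct on $\Lambda$ is a Schur-positive ring homomorphism. So each piece $\tau$ has a splitting $(\alpha^{\tau,j})_j$, of positive multiplicity, such that $s_{\alpha^j}$ occurs in $\prod_\tau s_{\alpha^{\tau,j}}$. Applying $\operatorname{ex}$ gives $1/H(\alpha^j)\le\prod_\tau1/H(\alpha^{\tau,j})$. With (8) and Lemma 4, for $\max t_j\le c_1K^{-2}$,

$$\Phi_t(\beta)\le\prod_\tau D(\tau)^{256}\,\Phi_t(\tau)\le(m+1)^{O_K(1)}\frac{f^\beta}{N(\beta)^K\dim M_\beta}.$$

Take $c_0=c_1/2$. Merging parts $m_j$ cannot decrease the largest dimension of a constituent. We may therefore assume that there are $\ell=O(K^2)$ parts, each at most $c_1K^{-2}m$. For $t_j=m_j/m$, inequality (4) gives $\prod_jf^{\alpha^j}\le(m+1)^\ell f^\beta\,\Phi_t(\beta)$. This proves property 2. ∎

## 5. Removing long lines

A partition $\pi$ lies in the *$(r,r')$-hook* if $\pi_{r+1}\le r'$. A fixed hook contains $n^{O(1)}$ partitions of size at most $n$.

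We use the Bernstein operators [Ma, I.5, Example 29]

$$B_a=\sum_{j\ge0}(-1)^jh_{a+j}e_j^\perp,\qquad B'_a=\sum_{j\ge0}(-1)^je_{a+j}h_j^\perp .$$

The function $B_as_\theta$ is the Jacobi–Trudi determinant of $(a,\theta_1,\theta_2,\dots)$, and $B'_a$ does the same for columns. The coproduct of $e_j$ gives

$$B_a(FG)=\sum_j(-1)^j(B_{a+j}F)(e_j^\perp G),\tag{9}$$

and the transposed formula holds for $B'_a$.

The next lemma will be applied $O(\log n)$ times in succession, so it matters that it loses only a constant factor.

**Lemma 5.** *Fix a rational $\varepsilon\in(0,1)$. There are constants $m_0,C$ and a fixed hook with the following property. If $\delta\vdash m\ge m_0$ has a line longer than $\varepsilon m$, one can compute in polynomial time an expansion of $s_\delta$ as an integer combination of polynomially many functions $s_\pi s_{\theta/\eta}$. Each $\pi$ lies in the hook, $|\theta|\le(1-\varepsilon)m$, and the dimensions of these functions sum to at most $Cf^\delta$.*

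*Proof.* Implied constants depend only on $\varepsilon$. Put $\varepsilon_1=\varepsilon^2/40$. At most $4/\varepsilon$ lines are longer than $\varepsilon m/2$. Cut $(\varepsilon m/2,\varepsilon m)$ into $\lfloor4/\varepsilon\rfloor+1$ equal open intervals, and let $U$ be the midpoint of one that contains no line length. Every line length differs from $U$ by at least $2\varepsilon_1m$.

Let $r$ rows and $r'$ columns be longer than $U$. Then $r,r'\le2/\varepsilon\le\varepsilon_1m$ for large $m_0$. Delete these lines to obtain $\theta$, so that $|\theta|\le(1-\varepsilon)m$. Put $\sigma_k=\delta'_k-r$ for $k\le r'$. By (9),

$$s_\delta=B_{\delta_1}\cdots B_{\delta_r}B'_{\sigma_1}\cdots B'_{\sigma_{r'}}(1\cdot s_\theta)=\sum_{\mathbf j\in\mathbb N^r,\ \mathbf l\in\mathbb N^{r'}}(-1)^JP_{\mathbf j\mathbf l}\cdot e_{\mathbf j}^\perp h_{\mathbf l}^\perp s_\theta ,\tag{10}$$

where $J=|\mathbf j|+|\mathbf l|\le|\theta|$ and $P_{\mathbf j\mathbf l}=B_{\delta_1+j_1}\cdots B'_{\sigma_{r'}+l_{r'}}1$.

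*The first factor.* Put $x_i=\delta_i+j_i-r'+r-i$ and $y_k=\sigma_k+l_k+r'-k$. By straightening, $P_{\mathbf j\mathbf l}$ is zero or $\pm s_\pi$ with $\pi$ in the $(r,r')$-hook. Take hook lengths in the $r\times r'$ corner, to its right, and below it. With $\Delta$ the Vandermonde product, this gives

$$|\operatorname{ex}P_{\mathbf j\mathbf l}|=\frac{|\Delta(x)\Delta(y)|}{\prod x_i!\,\prod y_k!\,\prod_{i,k}(x_i+y_k+1)}.$$

At $J=0$, the $x_i$ are distinct, the $y_k$ are distinct, and all are at least $U+\varepsilon_1m$. Hence

$$|\operatorname{ex}P_{\mathbf j\mathbf l}|\le(1+J)^{r^2+r'^2}(U+\varepsilon_1m)^{-J}\operatorname{ex}P_{\mathbf{00}}.\tag{11}$$

*The second factor.* The formulas of Okounkov and Olshanski [OO, §§8 and 11] give

$$\frac{\operatorname{ex}(h_j^\perp s_\zeta)}{\operatorname{ex}s_\zeta}=\sum_{i_1\le\dots\le i_j}(\zeta_{i_1}-j+1)(\zeta_{i_2}-j+2)\cdots\zeta_{i_j}.$$

Read from the right, the factors start nonnegative and drop by at most one at each step. So each product is zero or has only positive factors. The sum is therefore at most $h_j(\zeta_1,\zeta_2,\dots)$. For $\zeta\subseteq\theta$ this is at most

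$$U^j\prod_i(1-\zeta_i/U)^{-1}\le U^j\exp\sum_i\frac{\zeta_i}{U-\zeta_i}\le e^{1/\varepsilon_1}U^j.$$

The same bound holds for $e_j^\perp$ by transposition. Iterating,

$$\operatorname{ex}(e_{\mathbf j}^\perp h_{\mathbf l}^\perp s_\theta)=O(U^J)\operatorname{ex}s_\theta.\tag{12}$$

*The leading term.* Let $\tau=(\delta_i-r')_{i\le r}$. Comparing hook lengths and using (2),

$$\frac{\operatorname{ex}P_{\mathbf{00}}\cdot\operatorname{ex}s_\theta}{\operatorname{ex}s_\delta}=\frac{H(\tau\cup\theta)}{H(\tau)H(\theta)}\cdot\frac{H(\sigma\cup\theta')}{H(\sigma)H(\theta)}\le e^{(r+r')/\varepsilon_1}.\tag{13}$$

By (11)–(13), the absolute dimensions of the summands in (10) add up to at most

$$O(f^\delta)\sum_{J\ge0}(1+J)^{O(1)}(1+\varepsilon_1)^{-J}=O(f^\delta).$$

Finally, Pieri's rule expands $e_{\mathbf j}h_{\mathbf l}$ in polynomial time as a nonnegative integer combination of $s_\eta$ with $\eta$ in a fixed hook. Substitute $s_\eta^\perp s_\theta=s_{\theta/\eta}$ in (10). ∎

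**Lemma 6.** *The modules $V^\xi\otimes V^\pi$, with $|\xi|=|\pi|\le n$ and $\pi$ in a fixed hook, are listable.*

*Proof.* We first expand $s_\pi$, in polynomial time, as an integer combination of $n^{O(1)}$ products $M$ of functions $h_a$ and $e_a$, each with $\dim M\le n^{O(1)}f^\pi$.

Fix $b$. We treat the $(r,r')$-hooks with $r,r'\le b$ by induction on $r+r'$. By transposing, assume $\pi_1\ge\pi_1'$. If $r=0$, then $|\pi|\le b^2$ and Jacobi–Trudi suffices.

Otherwise let $\bar\pi$ be $\pi$ without its first row. Then $s_\pi=B_{\pi_1}s_{\bar\pi}$ is a signed sum of $n^{O(1)}$ products $h_{\pi_1+j}s_\zeta$. Here $\zeta\subseteq\bar\pi$ lies in the $(r-1,r')$-hook and $|\bar\pi/\zeta|=j$. It suffices to show that

$$H(\pi)\le n^{O(1)}(\pi_1+j)!\,H(\zeta).\tag{14}$$

Put $\Xi(\pi)=\prod_{i\le b}\pi_i!\,\pi_i'!$. In the $(b,b)$-hook, $H$ and $\Xi$ agree up to a factor $n^{O(1)}$. Indeed, outside the $b\times b$ corner, each hook length exceeds the arm or the leg by at most $b$.

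Clearly $\Xi(\pi)\le n^b\pi_1!\,\Xi(\bar\pi)$. Removing a box divides $\Xi$ by at most $\pi_1$, or by at most $\pi_1^2$ for a box in that corner. So $\Xi(\bar\pi)\le\pi_1^{j+b^2}\Xi(\zeta)$. As $\pi_1!\,\pi_1^j\le(\pi_1+j)!$, this proves (14).

Now take the threshold $\Theta=f^\xi f^\pi/T$. The terms $s_\xi*M$ have total weight $Tn^{O(1)}$. By (3), $s_\xi*M$ is obtained by restricting $V^\xi$ to a Young subgroup, twisting by signs and inducing. Refine along this restriction, and then along each resulting product of Schur functions. Adding the signed coefficients gives the required multiplicities. ∎

## 6. Proof of Theorem A for Kronecker coefficients

If $R<1$, output $0$. Otherwise fix a rational $\varepsilon<1$ and a constant $C'$ for which Theorem B holds with $K=K_0$. Take $m_0$ and $C\ge1$ from Lemma 5. Use the threshold $\Theta=f^\nu$, and always discard terms of weight less than $1$.

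We maintain an integer combination of terms

$$F=s_\alpha\,(s_\beta*s_\delta),\qquad|\beta|=|\delta|=m,\quad|\alpha|=n-m,$$

whose coefficient of $s_\nu$ is $g(\lambda,\mu,\nu)$. Initially there is one term $s_\lambda*s_\mu$, of weight $R$. Call a term *terminal* if $m<m_0$ or if no line of $\beta$ or $\delta$ exceeds $\varepsilon m$.

**A terminal term of weight $w$ can be evaluated in time $wn^{O(1)}$.** If $m<m_0$, use Lemma 1. Otherwise suppose $s_\nu$ occurs in $F$. Then it occurs in $s_\alpha s_\gamma$ for some constituent $s_\gamma$ of $s_\beta*s_\delta$. Thus $f^\nu\le\binom nm f^\alpha f^\gamma$, so $w\ge f^\beta f^\delta/f^\gamma$. Theorem B gives

$$(N(\beta)N(\delta))^{K_0}\le(n+1)^{C'}w.$$

Test this inequality. If it fails, the term contributes zero. If it holds, Lemma 1 computes the contribution within the stated time.

**A nonterminal term is replaced by smaller ones.** By symmetry, assume that $\delta$ has a line longer than $\varepsilon m$. Lemma 5 expands $F$ into terms $s_\alpha\big(s_\beta*(s_\pi s_{\theta/\eta})\big)$ of total weight at most $Cw$. Refine four times.

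1. Along $s_{\theta/\eta}$, obtaining terms $s_\alpha\big(s_\beta*(s_\pi s_{\tilde\delta})\big)$.
2. Along the restriction of $V^\beta$ to $S_{|\pi|}\times S_{|\tilde\delta|}$, obtaining by (3) terms $s_\alpha(s_\xi*s_\pi)(s_{\tilde\beta}*s_{\tilde\delta})$.
3. Along $s_\xi*s_\pi$, obtaining terms $s_\alpha s_\gamma(s_{\tilde\beta}*s_{\tilde\delta})$.
4. Along $s_\alpha s_\gamma$, obtaining terms $s_{\tilde\alpha}(s_{\tilde\beta}*s_{\tilde\delta})$.

Step 3 uses Lemma 6, and the others use Lemma 2. The polynomial loss inside Lemma 6 affects only running time, since its output lists actual constituents. So the replacement takes time $wn^{O(1)}$. The new terms have total weight at most $Cw$, and $|\tilde\delta|\le(1-\varepsilon)m$.

Process all terms in rounds. After $O(\log n)$ rounds none remain. In each round the total weight is at most $R\,C^{O(\log n)}=Rn^{O(1)}$, and every retained term costs its weight times $n^{O(1)}$. Coefficients are products of $O(\log n)$ integers of polynomial length. The total time is $Rn^{O(1)}$. ∎

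## 7. Proof of Theorem A for plethysm

The coefficient $a^\nu_{\lambda,\mu}$ is the multiplicity in $V^\nu$ of the irreducible $S_m\wr S_d$-module $W=(V^\mu)^{\otimes d}\otimes V^\lambda$, and $R=f^\nu/\dim W$. The cases $m=1$ and $R<1$ are trivial, so assume $m\ge2$ and $R\ge1$.

We use Roichman's bound [Ro] in the following form. There is an absolute $c>0$ such that, for $\nu\vdash n>4$ and $\sigma\in S_n$ moving $j$ points,

$$|\chi^\nu(\sigma)|\le f^\nu\exp\big(-c\,j\operatorname{aft}(\nu)/n\big).\tag{15}$$

**Lemma 7.** *There is an absolute $c_2>0$ such that, if $\alpha\vdash2m$ and $f^\alpha>1$, every $S_m$-isotypic component of $V^\alpha$ has dimension at most $(1-c_2)f^\alpha$.*

*Proof.* Let the $\mu$-isotypic component have dimension $Pf^\alpha$. By transposing, assume $\alpha=(2m-k,\bar\alpha)$ with $k=\operatorname{aft}(\alpha)\ge1$. Let $\varepsilon_0$ be a small absolute constant.

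*Suppose $k\le\varepsilon_0m$.* For $\zeta\vdash j\le k$ and $M\ge m$, formula (2) shows that $V^{(M-j,\zeta)}$ occupies a fraction $1-O(\varepsilon_0)$ of $h_{M-j}s_\zeta$. In particular, $V^\alpha$ occupies such a fraction of $Y=h_{2m-k}s_{\bar\alpha}$.

As an $S_m$-module, $Y=\bigoplus_jY_j$, where $Y_j$ is a sum of modules $h_{m-j}s_\zeta$ with $\zeta\vdash j$, and

$$\frac{\dim Y_j}{\dim Y}=P_j:=\binom mj\binom m{k-j}\Big/\binom{2m}k .$$

Since $P_j=P_{k-j}$, we have $P_j\le\frac12$ unless $k=2j$. In that case $P_{j\pm1}\ge P_j/4$, so $P_j\le\frac23$. The $\mu$-isotypic part occupies a fraction $O(\varepsilon_0)$ of each $Y_j$ with $j\ne m-\mu_1$. Hence $P\le\frac23+O(\varepsilon_0)\le\frac34$.

*Suppose $k>\varepsilon_0m$.* For an $m$-set $A$, let $Z_A$ be the sum of the transpositions within $A$. It acts on the $\mu$-isotypic component for $\mathrm{Sym}(A)$ by a scalar independent of $A$. Take an $(m-2)$-set $S$ disjoint from $\{1,2,3,4\}$. The element

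$$X=Z_{S\cup\{1,3\}}-Z_{S\cup\{1,4\}}-Z_{S\cup\{2,3\}}+Z_{S\cup\{2,4\}}=(13)-(14)-(23)+(24)$$

kills the intersection of four such components. So $\operatorname{rank}X\le4(1-P)f^\alpha$.

On the irreducible $S_4$-modules of dimensions $2,3,3$, the trace of $X^2$ is $24,8,8$, so $X$ is nonzero on each. A 3-cycle acts trivially on the other two. Thus $\operatorname{rank}X$ is at least one third of the codimension of the fixed space of $(123)$:

$$\operatorname{rank}X\ge\tfrac29\big(f^\alpha-\chi^\alpha((123))\big).$$

This is $\Omega(f^\alpha)$ by (15), or directly if $m=2$. ∎

**Proposition 8.** *There are absolute constants $d_0,C$ such that $m\ge2$, $d\ge d_0$ and $a^\nu_{\lambda,\mu}>0$ imply $N(\nu)^{K_0}\le(n+1)^CR$.*

*Proof.* First let $f^\mu=1$, and put $k=\operatorname{aft}(\nu)$. The group $S_m^d$ contains $z=d\lfloor m/2\rfloor\ge n/3$ disjoint transpositions. The group they generate acts on $W$ by a linear character. Bounding the multiplicity of that character by (15),

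$$\frac1R\le\Big(\frac{1+e^{-2ck/n}}2\Big)^z=e^{-\Omega(k)}.$$

As $N(\nu)\le(n+1)e^{O(\sqrt k)}$, the claim follows.

Now let $f^\mu>1$. Pair up the factors of $S_m^d$, and restrict $V^\nu$ to $S_{2m}^{\lfloor d/2\rfloor}$. A one-dimensional factor $V^\alpha$ of a constituent contains no copy of $V^\mu$, and Lemma 7 applies to every other factor. Since $W$ is $\mu$-isotypic for each copy of $S_m$, we get $1/R\le(1-c_2)^{\lfloor d/2\rfloor}$. Thus $R\ge e^{c_3d}$ for $d\ge2$, with $c_3>0$ absolute.

Given $K$, put $\ell=\lceil2K^2/c_0\rceil$ and suppose $d\ge\ell$. Write $d=d_1+\dots+d_\ell$ with $d_j\le2d/\ell$. Take a constituent $\boxtimes_jV^{\lambda^j}$ of $V^\lambda$ restricted to $\prod S_{d_j}$. Frobenius reciprocity gives $f^\lambda\le\ell^d\prod f^{\lambda^j}$.

So $W$ contains an irreducible $\prod_j(S_m\wr S_{d_j})$-module of dimension at least $f^\nu/(R\ell^d)$. This module occurs in some irreducible constituent of $V^\nu$ restricted to $\prod S_{md_j}$. Proposition 3, with $\dim M_\nu\ge f^\nu$, gives

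$$N(\nu)^K\le(n+1)^{O_K(1)}R\,\ell^d\le(n+1)^{O_K(1)}R^{1+(\log\ell)/c_3}.$$

Since $\log\ell=O(\log(2K))$, we can fix $K\ge K_0(1+(\log\ell)/c_3)$. Take $d_0=\ell$. ∎

**The algorithm for $d\ge d_0$.** Test the inequality of Proposition 8. Output $0$ if it fails, and use Lemma 1 if it holds.

**The algorithm for $d<d_0$.** With $z_\rho$ the order of the centralizer of cycle type $\rho$,

$$a^\nu_{\lambda,\mu}=\sum_{\rho\vdash d}\frac{\chi^\lambda(\rho)}{z_\rho}\sum_{\theta^i\vdash m\rho_i}c^\nu_{\theta^1\theta^2\dots}\prod_i\langle p_{\rho_i}[s_\mu],s_{\theta^i}\rangle.\tag{16}$$

There are boundedly many $\rho$. Fix one, and put $w_i=f^{\theta^i}/(f^\mu)^{\rho_i}$.

The function $p_r[s_\mu]$ is a combination of the $s_\gamma[s_\mu]$, all of which are summands of $s_\mu^r$. So a tuple $(\theta^i)$ contributes only if every $w_i\ge1$. Lemma 2, with $T=Rf^\lambda=O(R)$, lists these tuples and their multiplicities. The sum of $\prod_iw_i$ over them is at most $Rf^\lambda$.

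It remains to compute $\langle p_r[s_\mu],s_\theta\rangle$ in time $wn^{O(1)}$, where $w=f^\theta/(f^\mu)^r\ge1$. By Littlewood's formula [Li], it vanishes unless $\theta$ has empty $r$-core. In that case it equals $\pm\langle s_\mu,G\rangle$. Here $G$ is the product of the Schur functions of the $r$-quotient of $\theta$, and the sign is that of any $r$-rim-hook tableau of shape $\theta$.

The dimension of $G$ is the number of standard $r$-rim-hook tableaux of shape $\theta$. The Fomin–Lulov bound [FL] is the first inequality below, and (4) gives the second:

$$\dim G\le m!\,r^m\Big(\frac{f^\theta}{(rm)!}\Big)^{1/r}\le(n+1)(f^\theta)^{1/r}.$$

Hence $\dim G/f^\mu\le(n+1)w$, and Lemma 2 computes $\langle s_\mu,G\rangle$ in time $wn^{O(1)}$. Summing over the tuples evaluates (16) in time $Rn^{O(1)}$. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

The partition algebra $P_j(n)$ acts on $\operatorname{Hom}_{S_n}(V^\nu,V^\lambda\otimes(\mathbb C^n)^{\otimes j})$, the Schur–Weyl counterpart of a skew cell module of [BE]. The part coming from tensors with distinct indices has $S_j$-character

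$$\psi(\rho)=\sum_{\alpha\vdash n-j}\chi^{\lambda/\alpha}(\rho)\,\chi^{\nu/\alpha}(\rho)\qquad(\rho\vdash j).$$

We compute this character without enumerating the vertices $\alpha$.

Transposing $\mu$ and $\nu$ if necessary, write $\mu=(n-k,\bar\mu)$. From $s_\mu=B_{n-k}s_{\bar\mu}$ and (3),

$$g(\lambda,\mu,\nu)=\sum_{i=0}^k(-1)^i\sum_{\rho\vdash k-i}z_\rho^{-1}\,\chi^{\bar\mu/(1^i)}(\rho)\,\psi(\rho).$$

The Murnaghan–Nakayama recursion gives all the values $\chi^{\bar\mu/(1^i)}(\rho)$ in time $e^{O(\sqrt k)}$. By Jacobi–Trudi and Cauchy–Binet,

$$\sum_\alpha s_{\lambda/\alpha}\otimes s_{\nu/\alpha}=\det\Big(\sum_{r\ge0}h_{\lambda_a+n-a-r}\otimes h_{\nu_b+n-b-r}\Big)_{a,b=1}^n .$$

The coefficient of $p_\rho\otimes p_\rho$ here is $\psi(\rho)/z_\rho^2$.

Work in the power-sum basis, modulo terms of degree greater than $k$ in either factor. This ring has rank $e^{O(\sqrt k)}$, and each matrix entry has at most $k+1$ surviving summands. The determinant takes $O(n^4)$ ring operations [Be].

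All denominators are products of integers at most $k$, and $0\le g(\lambda,\mu,\nu)\le f^\mu\le n^k$. Choose a prime in $(k,2k+2]$, and compute modulo its least power exceeding $n^k$. This determines the coefficient using integers of $O((k+1)\log n)$ bits, in total time $n^4(\log n)^{O(1)}e^{O(\sqrt k)}$. ∎
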